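\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\kk}{\mathsf k}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{\bf Critical rotation rate for the two-dimensionalization
of forced 3D Navier--Stokes flows}
\author{Claude}
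\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Rapid rotation makes a fluid uniform along the axis of rotation. If the flow is
driven by a horizontal force with the same invariance, this effect becomes exact
above a critical rotation rate. This paper determines that rate, up to a
logarithm, in terms of the Grashof number $G$. On every periodic box and for
every force of size at most $G$ in $L^2$, small three-dimensional perturbations
of any flow on the two-dimensional attractor decay exponentially once
$|\Omega|\ge CG^{3/2}(\log G)^{9/2}$. Conversely, there is a steady force of size
$G$ with a two-dimensional steady state that has a growing three-dimensional mode
for all $|\Omega|\le cG^{3/2}$. The stability proof uses no dispersive decay. It
rests on a modified energy whose weight agrees on resonant waves. We make the
weight a function of the frequency seen by a fluid particle, so that the argument
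covers turbulent base flows.

\section{Introduction}

We study the forced Navier--Stokes equations in a rotating frame,
\begin{equation}\label{NSC}
 \p_tu+u\cdot\na u+\Omega e_3\times u+\na p=\nu\Delta u+f,\qquad \dv u=0 .
\end{equation}
Here $x=(x_h,x_3)$ lies in a rectangular box $\T^3=\T^2\times\T$ with arbitrary
fixed periods, $\Omega\in\R$ is the Coriolis parameter and $\nu>0$ is the
viscosity. The force $f=(f_1,f_2,0)(t,x_h)$ is divergence free, and $u$ and $f$
have mean zero. After replacing $(t,u,\Omega,f)$ by
$(\nu t,u/\nu,\Omega/\nu,f/\nu^2)$ we may take $\nu=1$. The size of the force is
then measured by the Grashof number $\|f\|_{L^\infty(\R;L^2)}$.

The Coriolis force of a divergence-free field $V=(V_1,V_2,0)(t,x_h)$ is a gradient.
Therefore every solution of the two-dimensional (2D) system
\begin{equation}\label{2D}
 \p_tV+V\cdot\na V+\na p=\Delta V+f,\qquad \dv V=0
\end{equation}
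solves \eqref{NSC} for all $\Omega$. Let $\mathcal A_G$ be the set of mean-zero
solutions $V\in L^\infty(\R;H^1(\T^2))$ of \eqref{2D} whose force has Grashof
number at most $G$. For a steady force, these are the trajectories on the global
attractor of \eqref{2D}.

Write $\overline g$ for the average of $g$ in $x_3$. An infinitesimal
three-dimensional (3D) perturbation $w$ of $V$ satisfies
\begin{equation}\label{lin}
 \p_tw+V\cdot\na w+w\cdot\na V+\Omega e_3\times w+\na p=\Delta w,\qquad
 \dv w=0,\quad \overline w=0 .
\end{equation}
We call $V$ \emph{3D-stable} if all finite-energy solutions of \eqref{lin} tend to
zero in $L^2$. The quantity of interest is the critical rotation rate
\[
 \Omega_c(G)=\inf\{\Omega_0\ge0:\ \text{every }V\in\mathcal A_G
 \text{ is 3D-stable whenever }|\Omega|\ge\Omega_0\}.
\]

\subsection{Background and motivation}

\subsubsection{Known results for rapidly rotating fluids}
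The Taylor--Proudman theorem predicts that rapidly rotating flows are nearly
two-dimensional. On a periodic box, Babin, Mahalov and Nicolaenko \cite{BMN}
proved global regularity for large $|\Omega|$ by comparison with a resonant limit
system; see also \cite{CDGG}. Kishimoto and Yoneda \cite{KY} gave an explicit
condition on rational boxes, exponential in a power of the size of the data.
Cheng and Sakellaris \cite{CS} studied the role of near resonances.

The closest earlier work is that of Gallet \cite{Ga}, who discovered that
two-dimensionalization can be exact. For smooth steady forces he proved that the
2D attractor is 3D-stable above a finite rotation rate. His proof cuts off high
frequencies and integrates the energy flux by parts once in time. For a force of
general fixed shape it requires a Rossby number $\mathbf{Ro}$ of order
$\mathbf{Re}^{-6}$, up to logarithms, where $\mathbf{Re}$ is the Reynolds number.
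He also proved that 3D perturbations of any size decay above a second threshold,
which is not explicit. Seshasayanan and Gallet \cite{SG} pointed out that these
bounds do not locate the transition, and they computed it numerically for one
force. To our knowledge, the order of growth of $\Omega_c(G)$ has remained open.

\subsubsection{Modified energies}
Our method comes from a different stability problem. Huang, Luo, Sun, Wu and Xu
\cite{HLSWX} studied the transition threshold of rotating stratified Couette flow,
where the streamwise-independent waves oscillate but do not fully disperse. They
replaced the Sobolev weight by one that takes the same value on the waves of a
space--time resonance. The energy flux contains a difference of weights, and so
vanishes at such a resonance. The oscillating part of the flux is removed by a
correction of the energy, and viscosity absorbs the rest. We apply this principle
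to \eqref{lin}, where the coefficients come from an unknown turbulent flow.

\subsection{Summary of main results}
All constants below depend only on the periods of the box.

\begin{thm}[\textbf{Linear stability}]\label{thmL}
There are $C_0,C,c_0>0$ with the following property. If $G\ge3$ and
\begin{equation}\label{cond}
 |\Omega|\ge C_0\,G^{3/2}(\log G)^{9/2},
\end{equation}
then for every $V\in\mathcal A_G$ the solutions of \eqref{lin} satisfy
\[
 \|w(t)\|_{L^2}\le C|\Omega|\,e^{-c_0(t-t_0)}\|w(t_0)\|_{L^2},\qquad t\ge t_0 .
\]
\end{thm}

The same condition controls perturbations of finite size.

\begin{thm}[\textbf{Nonlinear stability}]\label{thmN}
Assume $G\ge3$ and \eqref{cond}, and let $V\in\mathcal A_G$ have force $f$. If
$u_{\rm in}$ is divergence free with mean zero and
$\|u_{\rm in}\|_{H^1}\le|\Omega|^{-7}$, then \eqref{NSC} with
$u(t_0)=V(t_0)+u_{\rm in}$ has a global strong solution, and
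\[
 \|u(t)-(\overline u_1,\overline u_2,0)(t)\|_{H^1}
 \le C|\Omega|^3e^{-c_0(t-t_0)}\|u_{\rm in}\|_{H^1},\qquad t\ge t_0 .
\]
\end{thm}

The exponent $3/2$ cannot be lowered.

\begin{thm}[\textbf{Instability}]\label{thmI}
There are $c_1,G_1>0$ such that, for every $G\ge G_1$, there is a smooth steady
force with $\|f\|_{L^2}=G$ and a steady solution $V$ of \eqref{2D} with the
following property. For every $|\Omega|\le c_1G^{3/2}$, \eqref{lin} has a nonzero
solution $\Rea(e^{\lambda t+ilx_3}W(x_h))$ with $l\ne0$ and $\Rea\lambda\ge c_1G$.
\end{thm}

\begin{re}\rm
(1) Theorems \ref{thmL} and \ref{thmI} give, for large $G$,
\[
 c_1G^{3/2}\le\Omega_c(G)\le C_0G^{3/2}(\log G)^{9/2}.
\]
Thus the critical value of the forcing Rossby number $G^{1/2}/|\Omega|$ used in
\cite{Ga} is $G^{-1}$, up to a logarithm.

(2) Let the force be a multiple of a fixed smooth steady field, let
$\mathbf{Re}\ge3$ be the root mean square velocity, and let
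$\mathbf{Ro}=\mathbf{Re}/|\Omega|$. Testing \eqref{2D} with that field and
averaging in time gives $G\lesssim\mathbf{Re}^2$, as in \cite{DF}. Hence
$\mathbf{Ro}\le c\,\mathbf{Re}^{-2}(\log\mathbf{Re})^{-9/2}$ is sufficient for
stability, with $c$ depending on the shape of the force.

(3) The rate $\Omega_c(G)$ refers to the worst force and the worst trajectory. The
force in theorem \ref{thmI} is concentrated at the scale $G^{-1/2}$, and its
steady state is built from a vortex that is already unstable in the plane. We do
not claim that $3/2$ is optimal for each fixed shape of force. We also do not
treat the second threshold of \cite{Ga}, for perturbations of arbitrary size.
\end{re}

\subsection{The improvement in the energy estimate}
We first explain the exponent heuristically. A wave with horizontal wavenumber
$R$ and vertical wavenumber of order one has frequency $|\Omega|/R$ and damping
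rate $R^2$. The larger of the two is at least of order $|\Omega|^{2/3}$. Up to
logarithms, the base flow deforms the wave at a rate $G$, so it is slow when
$G\ll|\Omega|^{2/3}$. Two difficulties remain. The deformation changes the energy
of a wave through resonant interactions. Moreover, one integration by parts in
time leaves a growth rate $G^2R/|\Omega|$, which exceeds the damping at $R\sim1$
unless $|\Omega|\gtrsim G^2$.

(1) \textit{The waves.} We weight the energy of a wave by $1/|\tau|$, where $\tau$
is its frequency along particle paths. This is the wave action of Bretherton and
Garrett \cite{BG}. The flux then carries the difference
$\operatorname{sgn}\tau-\operatorname{sgn}\tau'$. As in \cite{HLSWX}, the
difference vanishes on resonant pairs, and the remaining pairs oscillate. We
realize the weight by a convolution in time along the flow, in the spirit of the
Hilbert transform multiplier for parabolic equations \cite{Ka}. This performs all
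the integrations by parts at once. What is left is controlled by viscosity and by
the Coriolis term.

(2) \textit{The base flow.} The first step needs coefficients that are smooth
along particle paths, which fails for $f\in L^\infty_tL^2_x$. Unforced flows have
this smoothness; see \cite{Gam} for the inviscid case. We therefore glue together
unforced solutions on short time intervals, a device we take from Isett \cite{Is}.
The error is small in the scale-invariant space $L^2(\T^2)$ and is absorbed by the
dissipation.

(3) \textit{The instability.} Rotation has little effect on perturbations that are
very long in the vertical direction, as observed for vortex pairs by Billant
\cite{Bi}. We show that the unstable vortex of \cite{ABC,Vi}, concentrated at the
scale $1/R$, keeps its instability as long as $|\Omega|\ll R^3$.

Section \ref{sec2} fixes the scaling and the function spaces. Section \ref{sec3}
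deduces theorems \ref{thmL} and \ref{thmN} from two propositions, which are proved
in sections \ref{sec4} and \ref{sec5}. Theorem \ref{thmI} is proved in section
\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and scaling}
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the box and on the
number of derivatives involved, and $a\asymp b$ if also $b\lesssim a$. The Leray
projection is $\PP$, the operator $P_{\le K}$ is a smooth cutoff to horizontal
frequencies $\lesssim K$, and $(\dv F)_i=\p_jF_{ij}$. Norms of functions of $x_h$
are taken over the horizontal torus.

By a reflection in $x_1$ we may assume $\Omega>0$. Set
\[
 \La=\Omega^{1/3},\qquad L=\log\La,\qquad \eta=2G\La^{-2},\qquad \ep=\eta L^2 .
\]
If $C_0$ in \eqref{cond} is large, then
\begin{equation}\label{small}
 \La\gg1,\qquad \eta\ge\La^{-2},\qquad \ep L=\eta L^3\ll1 ,
\end{equation}
and we assume this in sections \ref{sec2}--\ref{sec5}. We rescale by
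$u(t,x)=\La u'(\La^2t,\La x)$ and drop the primes. The box becomes
$\T^3_\La=\La\T^3$, the viscosity is still $1$, the Coriolis parameter becomes
$\La$, and $\|f(t)\|_{L^2}\le\eta/2$. We work in these variables unless we say
otherwise.

\begin{defn}\rm
A mean-zero solution $V\in L^\infty(\R;H^1(\T^2_\La))$ of \eqref{2D} is
\emph{admissible} if its force satisfies $\sup_t\|f\|_{L^2(t,t+1;L^2)}\le\eta$.

Let $U(t,x_h)$ be a smooth horizontal divergence-free field on $\R\times\T^2_\La$.
Put
\[
 D=\p_t+U\cdot\na,\qquad A=(\p_jU_i)_{ij},\qquad \varpi=\p_1U_2-\p_2U_1 .
\]
We call $U$ \emph{slow} if $|U|\lesssim\La$ and there is a field $b(t,x_h)$ such
that
\begin{equation}\label{slow}
 D\varpi=\dv b,\qquad
 \|D^n\na^mA\|_{L^\infty}+\|D^n\na^mb\|_{L^\infty}\le C_{n,m}\,\ep
 \quad(n,m\ge0).
\end{equation}
\end{defn}
The constants $C_{n,m}$ will depend only on the box, and only finitely many of
them are used.

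\subsection{Functional spaces}
Let $U$ be slow and let $X_{t,s}$ be its flow from time $s$ to time $t$. It
preserves volume and fixes $x_3$. The operator $D$ is skew-adjoint on
$L^2(\R\times\T^3_\La)$, and we define the space--time norms
\[
 \|g\|_\sigma=\|(1-D^2)^{\sigma/2}g\|_{L^2(\R\times\T^3_\La)} .
\]
In the coordinates $x=X_{t,0}(a)$ this is the norm of $L^2_aH^\sigma_t$. Since
$\p_3$ commutes with $D$ and nonzero vertical wavenumbers are $\gtrsim\La^{-1}$,
\begin{equation}\label{poinc}
 \|\p_3^{-1}g\|_\sigma\lesssim\La\|g\|_\sigma\qquad\text{if }\overline g=0 .
\end{equation}
The spectral theorem gives
\begin{equation}\label{resolv}
 \|g\|_{-1/2}^2\asymp\int_1^\infty\|(\lambda+D)^{-1}g\|_0^2\dd\lambda .
\end{equation}

\begin{lem}\label{lemop}
For $|\sigma|\le2$, multiplication by $\na^mA$ has norm $\lesssim\ep$ with respect
to $\|\cdot\|_\sigma$, and $(1-\Delta)^{-1}\na^k$ with $k\le2$ has norm
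$\lesssim1$.
\end{lem}
\begin{proof}
By duality and interpolation, it suffices to bound each operator and its first two
commutators with $D$ on $L^2$. For multiplication this is \eqref{slow}. Next, with
$B=(1-\Delta)^{-1}$,
\[
 [D,\p_i]=-\p_iU\cdot\na,\qquad [D,B]=B[D,\Delta]B .
\]
Thus the commutators of $B\na^k$ are finite sums of products of $B$, of spatial
derivatives and of multiplications by $D^n\na^mA$. Each product has total order at
most zero, so it is bounded on $L^2$ by \eqref{slow}.
\end{proof}

When we work along a particle path, $g(t)$ means $g(t,X_{t,0}(a))$, and $\iiint$
means integration in $t$, $s$ and $a$. The symbol $O(\ep)$ denotes a tensor
$c(t,s,a)$ with $|\p_t^i\p_s^jc|\le C_{i,j}\ep$ for $|t-s|\le2$ and all $i,j$.

\begin{lem}\label{lemker}
Let $\kappa\in L^1(\R)$ be supported in $[-1,1]$, with
$|\widehat\kappa(\tau)|\lesssim\langle\tau\rangle^{-m}$ for some $m\le3$. If
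$c=O(\ep)$, $\sigma,\sigma'\ge0$ and $\sigma+\sigma'\le m$, then
\[
 \Big|\iiint\kappa(t-s)\,c(t,s,a)\,g(t)\,h(s)\Big|
 \lesssim\ep\|g\|_{-\sigma}\|h\|_{-\sigma'} .
\]
\end{lem}
\begin{proof}
Fix $a$. Cut $c$ off smoothly to $|t-s|<2$ and expand it in a Fourier series in
$t-s$. On the support of $\kappa(t-s)$ we obtain $c=\sum_nc_n(t)e^{in(t-s)}$, with
$\|c_n\|_{C^3}\lesssim\ep\langle n\rangle^{-5}$. Convolution with
$\kappa(r)e^{inr}$ maps $H^{-\sigma'}(\R)$ to $H^\sigma(\R)$ with norm
$\lesssim\langle n\rangle^3$. Multiplication by $c_n$ has norm
$\lesssim\|c_n\|_{C^3}$ on $H^\sigma(\R)$. Sum in $n$ and apply the
Cauchy--Schwarz inequality in $a$.
\end{proof}

\section{The proof of theorems \ref{thmL} and \ref{thmN}}\label{sec3}

The first proposition describes the base flow. It is proved in section \ref{sec5}.

\begin{pro}\label{proV}
Every admissible $V$ satisfies $\sup_t\|\na V\|_{L^2}\lesssim\eta\La$. Moreover
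$V=U+v$, where $U$ is slow and
\begin{equation}\label{vsmall}
 \sup_t\|v(t)\|_{H^1}+\sup_t\|Dv\|_{L^2(t,t+1;L^2)}\lesssim\eta .
\end{equation}
\end{pro}

The second is the estimate for the waves. It is proved in section \ref{sec4},
using proposition \ref{proV}.

\begin{pro}\label{proW}
There is $c_0>0$ such that the following holds with $\gamma=c_0\La^{-2}$. Let $V$
be admissible, and let $w$ be a finite-energy solution on $[0,T]$ of
\[
 \p_tw+V\cdot\na w+w\cdot\na V+\La e_3\times w+\na p=\Delta w+\dv F_0,
\]
with $\dv w=0$, $\overline w=0$ and $\overline{F_0}=0$. Then, with time norms taken
over $[0,T]$,
\begin{equation}\label{main}
 \|e^{\gamma t}w\|_{L^\infty L^2}+\|e^{\gamma t}\na w\|_{L^2L^2}
 \lesssim\La^3\big(\|w(0)\|_{L^2}+\|e^{\gamma t}F_0\|_{L^2L^2}\big).
\end{equation}
\end{pro}

For the rest of this section we return to the original variables and take $t_0=0$.
The four norms in \eqref{main} scale in the same way. So \eqref{main} holds with
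$\gamma$ replaced by $c_0$ and with $\La^3=\Omega$. Admissibility reads
\begin{equation}\label{adm}
 \La\sup_t\|f\|_{L^2(t,t+\La^{-2};L^2)}\le2G,
\end{equation}
and it implies $\sup_t\|\na V\|_{L^2}\lesssim G$.

\begin{proof}[Proof of theorem \ref{thmL}]
Every $V\in\mathcal A_G$ satisfies \eqref{adm}. Apply \eqref{main} with $F_0=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmN}]
Let $\delta=\|u_{\rm in}\|_{H^1}$, and let $u$ be the local strong solution. Write
\[
 u=Z+\varphi,\qquad Z=(\overline u_1,\overline u_2,0),\qquad
 \varphi=w+\theta e_3,\qquad w=u-\overline u,\qquad \theta=\overline u_3 .
\]
We assume on $[0,T]$ the bootstrap bound
\[
 N:=\|e^{c_0t}\na\varphi\|_{L^\infty L^2}+\|e^{c_0t}\Delta\varphi\|_{L^2L^2}
 \le4\Omega^3\delta .
\]
By Sobolev's inequality, $e^{c_0t}\varphi\otimes\varphi$ and
$e^{c_0t}\varphi\cdot\na\varphi$ have norm $\lesssim N^2$ in $L^2L^2$.

On $[0,T]$ the field $Z$ solves \eqref{2D} with force
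$f-\PP(\overline{\varphi\cdot\na\varphi})_h$. For $t>T$ we continue it with zero
force. For $t<0$ we set $Z=V+y$, where
\[
 y(t)=\chi(t)e^{-t\Delta}(Z(0)-V(0))
\]
and $\chi$ is smooth, equal to $1$ near $0$ and to $0$ for $t\le-1$. On $[-1,0]$
this adds to $f$ the force
$\p_ty-\Delta y+\PP(V\cdot\na y+y\cdot\na V+y\cdot\na y)$. Its norm in $L^2L^2$ is
$\lesssim G\delta$. Since $G\delta+N^2\ll G/\La$, the extended flow $Z$ satisfies
\eqref{adm}. In particular $\|\na Z\|_{L^2}\lesssim G$.

The field $w$ solves the equation of proposition \ref{proW} around $Z$, with
$F_0=\overline{\varphi\otimes\varphi}-\varphi\otimes\varphi$. Also
\[
 \p_t\theta+Z\cdot\na\theta=\Delta\theta-\dv\overline{\varphi_3\varphi}.
\]
We use \eqref{main} for $w$, and the energy and Poincar\'e inequalities for
$\theta$, decreasing $c_0$ if necessary. This gives
\begin{equation}\label{low}
 \|e^{c_0t}\na\varphi\|_{L^2L^2}\lesssim\Omega(\delta+N^2).
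\end{equation}
Next we test the equation for $\varphi$ with $-\Delta\varphi$. The Coriolis term
drops out, and
\[
 \|Z\cdot\na\varphi\|_{L^2}+\|\varphi\cdot\na Z\|_{L^2}
 \lesssim G\|\na\varphi\|_{L^2}^{1/2}\|\Delta\varphi\|_{L^2}^{1/2}.
\]
Hence
\[
 \frac{\mathrm d}{\mathrm dt}\|\na\varphi\|_{L^2}^2+\|\Delta\varphi\|_{L^2}^2
 \lesssim G^4\|\na\varphi\|_{L^2}^2+\|\varphi\cdot\na\varphi\|_{L^2}^2 .
\]
Multiplying by $e^{2c_0t}$, integrating and using \eqref{low}, we find
\[
 N\le CG^2\Omega(\delta+N^2)\le\Omega^3(\delta+N^2).
\]
Since $N^2\le16\Omega^6\delta^2\le\delta$, we obtain $N\le2\Omega^3\delta$. By
continuity this bound holds as long as the solution exists. The $H^1$ norm of $u$
therefore stays bounded, the solution is global, and the stated decay follows.
\end{proof}

\section{Energy estimates on $w$}\label{sec4}

\subsection{Toy model and weighted energy}
To motivate the weight, consider $\p_t(h(t)w)+Jw+dw=0$. Here $h(t)$ is a slowly
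varying symmetric matrix, $J$ is a large constant skew matrix, and $d\ge0$ is
constant. Test the equation with $\kk*w$, where $\kk$ is even, and integrate in
time. The term with $J$ vanishes, and the term with $d$ is nonnegative if
$\widehat\kk\ge0$. The first term couples two frequencies $\tau,\tau'$ with the
coefficient
\[
 \widehat h(\tau-\tau')\big[\tau\widehat\kk(\tau)-\tau'\widehat\kk(\tau')\big].
\]
The first factor is small unless $\tau-\tau'$ is bounded. We make the second
factor small in that case by choosing $\tau\widehat\kk(\tau)$ asymptotically
constant on each half-line.

Fix an even $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\int\psi=1$. Let
$\phi=\psi*\psi$, and define
\[
 \kk(t)=\int_0^1\phi(t/h)\,\frac{\mathrm dh}h
 =\int_{|t|}^\infty\phi(r)\,\frac{\mathrm dr}r .
\]
This function is even, integrable and supported in $[-1,1]$. Since
$\widehat\kk(\tau)=\tau^{-1}\int_0^\tau\widehat\psi^{\,2}$, we have
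\begin{equation}\label{kprop}
 \widehat\kk(\tau)\asymp\langle\tau\rangle^{-1},\qquad
 |\widehat{t^j\kk}(\tau)|\lesssim\langle\tau\rangle^{-1-j},\qquad
 t\kk'(t)=-\phi(t).
\end{equation}

\subsection{Restoring the slow flow $U$}

\begin{pro}\label{proU}
Let $U$ be slow and $F\in L^2(\R\times\T^3_\La)$. Suppose that $w\in L^2(\R;H^1)$
satisfies $\dv w=0$, $\overline w=0$ and
\begin{equation}\label{eqU}
 Dw+Aw+\La e_3\times w+\na p=\Delta w+\dv F .
\end{equation}
Then $\|\na w\|_{-1/2}+\|w\|_{-3/2}\lesssim\|F\|_{-1/2}$.
\end{pro}

\begin{proof}
Write $\cX=\|\na w\|_{-1/2}$ and $\cY=\|w\|_{-3/2}$. Both are finite.

\textit{Step 1: the test function.}
Let $\cP_{t,s}$ be the push-forward of vector fields by $X_{t,s}$. Along a particle
path,
\[
 \cP_{t,s}w(s)=M(t,s)w(s),\qquad M=\na X_{t,s}.
\]
The push-forward preserves divergence-free fields, and $(D-A)\cP_{t,s}w(s)=0$ in
the variable $t$. We have $\p_tM=AM$ with $M(s,s)=I$. The tensor
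$M'=\na^2X_{t,s}$ solves $\p_tM'=AM'+\na A(M,M)$ with $M'(s,s)=0$. So
\eqref{slow} and the chain rule give
\begin{equation}\label{push}
\begin{aligned}
 M(t,s)&=I+(t-s)O(\ep),\\
 \na[\cP_{t,s}w(s)]&=\na w(s)+(t-s)O(\ep)\na w(s)+(t-s)O(\ep)w(s).
\end{aligned}
\end{equation}
We test \eqref{eqU} with the divergence-free field
\[
 \Phi(t)=\int_\R\kk(t-s)\,\cP_{t,s}w(s)\dd s .
\]
Let $\langle\cdot,\cdot\rangle$ be the space--time inner product. Since
$Aw=A^Tw+\varpi e_3\times w$, the result is
\begin{equation}\label{ident}
 \underbrace{-\langle w,(D-A)\Phi\rangle}_{I_1}
 +\underbrace{\langle(\La+\varpi)e_3\times w,\Phi\rangle}_{I_2}
 +\underbrace{\langle\na w,\na\Phi\rangle}_{I_3}
 =-\langle F,\na\Phi\rangle .
\end{equation}

\textit{Step 2: the estimate of $I_1$.}
Since $\kk'$ is odd, exchanging $t$ and $s$ gives
\[
 I_1=-\frac12\iiint\kk'(t-s)\,w(t)\cdot\big[M(t,s)-M(s,t)^T\big]w(s).
\]
By \eqref{push}, the bracket is $(t-s)O(\ep)$. By \eqref{kprop}, the kernel is
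therefore $\phi(t-s)O(\ep)$, which is smooth. Lemma \ref{lemker} yields
\begin{equation}\label{I1}
 |I_1|\lesssim\ep\cY^2 .
\end{equation}
To justify \eqref{ident} and this formula, replace $\kk$ by the smooth function
$\kk_\delta(t)=\int_\delta^1\phi(t/h)\,\mathrm dh/h$. Then $\kk_\delta\to\kk$ in
$L^1$, and $t\kk_\delta'=-\phi(t)+\phi(t/\delta)\to-\phi$ in $L^1$. These limits
suffice to pass to the limit in each term.

\textit{Step 3: the estimate of $I_2$.}
The matrix $M$ fixes $e_3$ and acts on horizontal vectors with determinant one.
Hence, along a particle path,
\[
 \beta(t,s):=e_3\cdot\big(\cP_{r,t}w(t)\times\cP_{r,s}w(s)\big)
\]
does not depend on $r$, and $\beta(s,t)=-\beta(t,s)$. Since $\kk$ is even,
\[
 I_2=\iiint\kk(t-s)(\La+\varpi(t))\beta(t,s)
 =\frac12\iiint\kk(t-s)(\varpi(t)-\varpi(s))\beta(t,s).
\]
The large parameter $\La$ has cancelled. By \eqref{slow},
\[
 \varpi(t)-\varpi(s)=(t-s)\int_0^1(\dv b)(r)\dd\varrho,\qquad r=s+\varrho(t-s).
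\]
For fixed $t,s,\varrho$, we use the position at time $r$ as the variable of
integration and integrate by parts. The derivative falls on $\cP_{r,t}w(t)$ or on
$\cP_{r,s}w(s)$. Both $r-t$ and $r-s$ are multiples of $t-s$. By \eqref{push},
$I_2$ is therefore a sum of terms
\[
 \iiint(t-s)\kk(t-s)\,O(\ep)\,\na w(t)\,w(s),\qquad
 \iiint(t-s)^2\kk(t-s)\,O(\ep)\,w(t)\,w(s),
\]
and of the same terms with $t$ and $s$ exchanged. Lemma \ref{lemker} with $m=2$
and $m=3$ gives
\begin{equation}\label{I2}
 |I_2|\lesssim\ep(\cX\cY+\cY^2).
\end{equation}

\textit{Step 4: the dissipation and the forcing.}
By \eqref{push}, \eqref{kprop} and lemma \ref{lemker} with $m=2$, every $H\in L^2$
satisfies
\[
 \Big|\langle H,\na\Phi\rangle-\iiint\kk(t-s)\,H(t):\na w(s)\Big|
 \lesssim\ep\|H\|_{-1/2}(\cX+\cY).
\]
The triple integral is $\asymp\cX^2$ for $H=\na w$, and it is
$\lesssim\|F\|_{-1/2}\cX$ in absolute value for $H=F$. Together with
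\eqref{ident}, \eqref{I1} and \eqref{I2}, this gives
\begin{equation}\label{Xest}
 \cX^2\lesssim\ep(\cX+\cY)^2+\|F\|_{-1/2}(\cX+\cY).
\end{equation}

\textit{Step 5: the estimate of $\cY$.}
Let $\zeta=\curl w$. The curl of \eqref{eqU} can be written as
\[
 \La\p_3w=g-\Delta\zeta-\curl\dv F,\qquad
 g=D\zeta-A\zeta-\varpi\p_3w+(w\cdot\na\varpi)e_3 .
\]
We have $\|D\zeta\|_{-3/2}\le\|\zeta\|_{-1/2}\lesssim\cX$. So lemma \ref{lemop}
gives $\|g\|_{-3/2}\lesssim\cX+\ep\cY$. Apply $B=(1-\Delta)^{-1}$ to the equation,
and use \eqref{poinc} and lemma \ref{lemop}:
\[
 \|Bw\|_{-3/2}\lesssim\|B\La\p_3w\|_{-3/2}\lesssim\cX+\ep\cY+\|F\|_{-1/2}.
\]
The same lemma gives $\|w-Bw\|_{-3/2}=\|B\dv\na w\|_{-3/2}\lesssim\cX$. Since
$\ep$ is small, $\cY\lesssim\cX+\|F\|_{-1/2}$. Inserting this in \eqref{Xest}
proves the proposition.
\end{proof}

\subsection{Restoring the remainder $v$}
Let $V=U+v$ be as in proposition \ref{proV}. We first show that $v$ is a small
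perturbation in the norms just used.

\begin{lem}\label{lemv}
If $w\in L^2(\R;H^1)$ and $\overline w=0$, then
\[
 \|v\otimes w\|_{-1/2}\lesssim\ep\|\na w\|_{-1/2}+\La^{-3}\|\na w\|_0 .
\]
Moreover $\|v\otimes w\|_{L^2}\lesssim(\ep+\La^{-3})\|\na w\|_{L^2}$ at almost
every time.
\end{lem}
\begin{proof}
For $g=g(x_h)$ and $\overline z=0$ we have
\begin{equation}\label{prod}
 \|gz\|_{L^2}\lesssim
 \big(L^{1/2}\|g\|_{L^2}+\La^{-9}\|g\|_{L^\infty}\big)\|\na z\|_{L^2},
 \qquad
 \|gz\|_{L^2}\lesssim\La\|g\|_{L^4}\|\na z\|_{L^2}.
\end{equation}
Indeed, all frequencies of $z$ are $\gtrsim\La^{-1}$. By Cauchy--Schwarz, the part
of $z$ with horizontal frequency at most $\La^9$ is bounded in
$L^2_{x_3}L^\infty_{x_h}$ by $CL^{1/2}\|\na z\|_{L^2}$. The rest is bounded in
$L^2$ by $\La^{-9}\|\na z\|_{L^2}$. The second inequality follows from the
embedding $H^1\subset L^4$ in $x_h$ and Poincar\'e's inequality.

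Let $K=\La^8$ and $g=P_{\le K}v$. By \eqref{vsmall},
$\|v-g\|_{L^4}\lesssim K^{-1/2}$. So $v-g$ contributes the terms with $\La^{-3}$.
Next,
\[
 Dg=P_{\le K}Dv+[U\cdot\na,P_{\le K}]v
 =P_{\le K}(Dv-U\cdot\na v)+U\cdot\na g .
\]
Put $\rho(t)=\|Dv(t)\|_{L^2}+\eta$. The first formula and $|A|\lesssim1$ give
$\|Dg\|_{L^2}\lesssim\rho$. The second formula, $|U|\lesssim\La$ and Bernstein's
inequality give $\|Dg\|_{L^\infty}\lesssim K\La\rho$. Also
$\|g\|_{L^\infty}\lesssim K\eta$. Thus \eqref{prod} yields
\begin{equation}\label{prod2}
 \|gz\|_{L^2}\lesssim\eta L^{1/2}\|\na z\|_{L^2},\qquad
 \|(Dg)z\|_{L^2}\lesssim\rho(t)L^{1/2}\|\na z\|_{L^2}.
\end{equation}
This proves the second assertion of the lemma.

For $\lambda\ge1$ let $R_\lambda=(\lambda+D)^{-1}$ and $z=R_\lambda w$. Along
particle paths, $R_\lambda h(t)=\int_0^\infty e^{-\lambda r}h(t-r)\dd r$. Since
$(\lambda+D)\p_iz=\p_iw-\p_iU\cdot\na z$ and $|A|\le1/2$,
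\begin{equation}\label{gradz}
 \|\na z\|_0\le2\|R_\lambda\na w\|_0 .
\end{equation}
Now $R_\lambda(gw)=gz-R_\lambda((Dg)z)$. By \eqref{prod2}, Cauchy--Schwarz and
\eqref{vsmall},
\[
 \|R_\lambda((Dg)z)(t)\|_{L^2}^2
 \lesssim\eta^2L\int_0^\infty e^{-r}\|\na z(t-r)\|_{L^2}^2\dd r .
\]
Hence $\|R_\lambda(gw)\|_0\lesssim\eta L^{1/2}\|R_\lambda\na w\|_0$. We square,
integrate in $\lambda$ and use \eqref{resolv}.
\end{proof}

\begin{proof}[Proof of proposition \ref{proW}]
Replace $f$ and $F_0$ by zero for $t>T$, and continue $V$ and $w$ accordingly. The
new flow $V$ is admissible, and we decompose it by proposition \ref{proV}. By the
enstrophy identity, $V$ tends to zero in $H^1$. So for large $t$ the energy
identity gives
$\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2+\|\na w\|_{L^2}^2\le0$. By Poincar\'e's
inequality, $e^{\gamma t}w\in L^2(0,\infty;H^1)$ if $c_0$ is small.

Let $S$ denote the bracket on the right of \eqref{main}. On $[0,1]$, the energy
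identity, $|A|\le1/2$ and lemma \ref{lemv} give
\begin{equation}\label{short}
 \|w\|_{L^\infty(0,1;L^2)}+\|\na w\|_{L^2(0,1;L^2)}\lesssim S .
\end{equation}
Let $\chi$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then
$W=\chi e^{\gamma t}w$ lies in $L^2(\R;H^1)$ and solves \eqref{eqU} with
\[
 F=F_1+\gamma\,\p_3^{-1}W\otimes e_3-v\otimes W-W\otimes v,\qquad
 F_1=e^{\gamma t}(\chi F_0+\chi'\p_3^{-1}w\otimes e_3).
\]
By \eqref{short}, $\|F_1\|_0\lesssim\La S$. Put $\cX=\|\na W\|_{-1/2}$. By
\eqref{poinc} and lemma \ref{lemv},
\begin{align}
 \|F\|_{-1/2}&\lesssim\La S+(c_0+\ep)\cX+\La^{-3}\|\na W\|_0,\nonumber\\
 \|F\|_0&\lesssim\La S+(c_0+\ep+\La^{-3})\|\na W\|_0 .\label{F0}
\end{align}
For small $c_0$, proposition \ref{proU} therefore gives
\begin{equation}\label{Xfin}
 \cX\lesssim\La S+\La^{-3}\|\na W\|_0 .
\end{equation}

It remains to remove the negative time regularity. The energy identity for
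\eqref{eqU} gives
\begin{equation}\label{en}
 \|W\|_{L^\infty L^2}+\|\na W\|_0\lesssim\|W\|_0+\|F\|_0 .
\end{equation}
Since $\dv DW=\dv(AW)$, we have
\[
 DW=(I-\PP)AW+\PP(\Delta W+\dv F-AW-\La e_3\times W).
\]
Hence $\|DW\|_{L^2H^{-1}}\lesssim\La(\|W\|_0+\|F\|_0)$. Let $z=(1+D)^{-1}W$. By
\eqref{poinc} and \eqref{gradz}, $\|z\|_{L^2H^1}\lesssim\La\cX$. Thus
\[
 \|W\|_0^2=\langle z,W\rangle-\langle z,DW\rangle
 \lesssim\La^2\cX(\|W\|_0+\|F\|_0),
\]
and so $\|W\|_0\lesssim\La^2\cX+\|F\|_0$. Combining this with \eqref{F0},
\eqref{Xfin} and \eqref{en}, we get
\[
 \|W\|_{L^\infty L^2}+\|\na W\|_0
 \lesssim\La^3S+(c_0+\ep+\La^{-1})\|\na W\|_0 .
\]
The last term is absorbed. Together with \eqref{short}, this proves \eqref{main}.
\end{proof}

\section{Estimates on the base flow $V$}\label{sec5}
We now prove proposition \ref{proV}. In this section all functions are defined on
$\T^2_\La$, and $V$ is admissible with vorticity $\omega$.

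\subsection{The vorticity}
\begin{lem}\label{lemom}
At each time, $\|\omega\|_{L^2}\lesssim\eta\La$, and $\omega=\omega'+\omega''$
with mean-zero functions satisfying $\|\omega'\|_{L^\infty}\lesssim\eta L$ and
$\|\omega''\|_{L^2}\lesssim\eta$.
\end{lem}
\begin{proof}
We have $(\p_t+V\cdot\na-\Delta)\omega=\curl f$. Let $\mathcal S(t,s)$ be the
solution operator of the homogeneous equation on mean-zero functions. The drift
does not appear in the $L^2$ identity and does not increase the $L^1$ norm. Hence
Poincar\'e's inequality and Nash's argument \cite{Na} give
\[
 \|\mathcal S(t,s)\|_{L^2\to L^2}\le e^{-c(t-s)/\La^2},\qquad
 \|\mathcal S(t,s)\|_{L^2\to L^\infty}\lesssim(t-s)^{-1/2}e^{-c(t-s)/\La^2},
\]
uniformly in $V$. The second bound uses duality and the scale-invariant inequality
$\|h\|_{L^2}^2\lesssim\|h\|_{L^1}\|\na h\|_{L^2}$.

Fix $t$. Let $J_0=[t-1,t]$ and $J_n=[t-2^n,t-2^{n-1}]$ for $n\ge1$. Let $\omega^n$
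be the response to the force restricted to $J_n$. Since $\omega$ is bounded in
$L^2$, we have $\omega(t)=\sum_n\omega^n(t)$. At the right end of $J_n$, the energy
inequality gives $\|\omega^n\|_{L^2}\le\|f\|_{L^2(J_n;L^2)}\le\eta2^{n/2}$. Thus
for $n\ge1$, with a smaller $c$,
\[
 \|\omega^n(t)\|_{L^2}\lesssim\eta2^{n/2}e^{-c2^n/\La^2},\qquad
 \|\omega^n(t)\|_{L^\infty}\lesssim\eta e^{-c2^n/\La^2}.
\]
Take $\omega''=\omega^0(t)$ and sum in $n$.
\end{proof}

\subsection{Approximation by unforced flows}
For $j\in\mathbb Z$, let $V_j$ be the mean-zero solution of \eqref{2D} with $f=0$
on $[j-2,j+1]$ whose vorticity at time $j-2$ is
$P_{\le\La}\omega'+P_{\le1}\omega''$. Let $\omega_j$ be its vorticity, and put
$v_j=V-V_j$ and $D_j=\p_t+V_j\cdot\na$.

\begin{lem}\label{lemVj}
On $[j-1,j+1]$ we have $\|\na^{m+1}V_j\|_{L^\infty}\lesssim\ep$ for every $m\ge0$,
and
\[
 \|v_j\|_{L^\infty H^1}+\|D_jv_j\|_{L^2L^2}\lesssim\eta .
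\]
\end{lem}
\begin{proof}
By lemma \ref{lemom} and Bernstein's inequality, at time $j-2$,
\[
 \|\omega_j\|_{L^\infty}\lesssim\eta L,\qquad
 \|V_j\|_{H^m}\lesssim\La^{m+2},\qquad \|v_j\|_{L^2}\lesssim\eta .
\]
The first bound persists by the maximum principle. The second persists by the
usual $H^m$ estimate, as long as $\|\na V_j\|_{L^\infty}\le1$. A dyadic
decomposition gives, for mean-zero $h$ and $K\ge1$,
\[
 \|\na^2\Delta^{-1}h\|_{L^\infty}
 \lesssim\log(\La K)\|h\|_{L^\infty}+K^{-1}\|h\|_{H^2}.
\]
Take $h=\na^m\omega_j$ and let $K$ be a large power of $\La$. Since
$\eta\ge\La^{-2}$,
\begin{equation}\label{logineq}
 \|\na^{m+1}V_j\|_{L^\infty}\lesssim L\|\na^m\omega_j\|_{L^\infty}+\eta .
\end{equation}
For $m=0$ this gives $\|\na V_j\|_{L^\infty}\lesssim\ep\ll1$. By continuity, all
these bounds hold on $[j-2,j+1]$.

Let $s_m=j-1-2^{-m}$. We claim that
$\|\na^m\omega_j\|_{L^\infty}\lesssim\eta L$ for $t\ge s_m$. Assume this up to
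order $m-1$. By \eqref{logineq}, $|\na^iV_j|\lesssim1$ for $1\le i\le m$ and
$t\ge s_{m-1}$. Differentiating the vorticity equation then gives
\[
 |(D_j-\Delta)\na^m\omega_j|\lesssim|\na^m\omega_j|+\eta L,\qquad
 |(D_j-\Delta)\na^{m-1}\omega_j|\lesssim\eta L .
\]
For a large constant $C_*$, the function
\[
 Y=(t-s_{m-1})|\na^m\omega_j|^2+C_*|\na^{m-1}\omega_j|^2
\]
satisfies $(D_j-\Delta)Y\lesssim(\eta L)^2$. The maximum principle proves the
claim, and \eqref{logineq} gives the bounds on $V_j$.

The difference solves
\[
 D_jv_j+v_j\cdot\na V_j+v_j\cdot\na v_j+\na\pi=\Delta v_j+f .
\]
The $L^2$ estimate gives
$\|v_j\|_{L^\infty L^2}+\|\na v_j\|_{L^2L^2}\lesssim\eta$ on $[j-2,j+1]$. In
particular $\|\na v_j\|_{L^2}\lesssim\eta$ at some time in $[j-2,j-1]$. In two
dimensions $\int(v_j\cdot\na v_j)\cdot\Delta v_j=0$, so
\[
 \frac{\mathrm d}{\mathrm dt}\|\na v_j\|_{L^2}^2+\|\Delta v_j\|_{L^2}^2
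 \lesssim\|v_j\|_{H^1}^2+\|f\|_{L^2}^2 .
\]
Hence $\|v_j\|_{L^\infty H^1}+\|v_j\|_{L^2H^2}\lesssim\eta$ on $[j-1,j+1]$.
Finally, $\na\pi=-(I-\PP)(2v_j\cdot\na V_j+v_j\cdot\na v_j)$ and
$\|v_j\cdot\na v_j\|_{L^2}\lesssim\|v_j\|_{H^1}\|v_j\|_{H^2}$. The equation now
gives the bound on $D_jv_j$.
\end{proof}

\subsection{Gluing and regularity along particle paths}
\begin{proof}[Proof of proposition \ref{proV}]
The bound on $\na V$ is in lemma \ref{lemom}. Choose
$\theta\in C_c^\infty(-1,1)$ with $\sum_j\theta(t-j)=1$, and set
\[
 U=\sum_j\theta(t-j)V_j,\qquad v=V-U=\sum_j\theta(t-j)v_j .
\]
On $[j,j+1]$ we have $U=V_j+\vartheta\delta$, where $\vartheta=\theta(t-j-1)$ and
$\delta=V_{j+1}-V_j=v_j-v_{j+1}$. By lemma \ref{lemVj},
\[
 \|\delta\|_{L^\infty}\lesssim\|\delta\|_{L^2}+\|\na\delta\|_{L^\infty}
 \lesssim\ep .
\]
For $i=j,j+1$, the operator $D-D_i$ is a bounded multiple of $\delta\cdot\na$. So
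\eqref{vsmall} follows from lemma \ref{lemVj}. Also $|U|\lesssim\La$, because $U$
has mean zero and $|\na U|\lesssim\ep$.

It remains to prove \eqref{slow} on $[j,j+1]$. Write $h\in\cO_n(\alpha)$ if
$\|D^k\na^mh\|_{L^\infty}\lesssim\alpha$ for all $k\le n$ and all $m\ge0$. We
show by induction on $n$ that
\begin{equation}\label{ind}
 \na V_j,\ \na V_{j+1},\ \delta\in\cO_n(\ep).
\end{equation}
The case $n=0$ has been proved. Assume \eqref{ind} for some $n$. Then
$A\in\cO_n(\ep)$, and the following three rules hold.

(a) The class $\cO_n(\alpha)$ is stable under $\na$, and
$\cO_n(\alpha)\cdot\cO_n(\alpha')\subset\cO_n(\alpha\alpha')$. This is the Leibniz
rule.

(b) If $h,Dh\in\cO_n(\alpha)$, then $h\in\cO_{n+1}(\alpha)$. Indeed,
$D\na^mh=\na^mDh-[\na^m,U\cdot\na]h$ lies in $\cO_n(\alpha)$ by (a).

(c) The operator $\na^2\Delta^{-1}$ maps $\cO_n(\alpha)$ to $\cO_n(L\alpha)$. To
see this, let $\Gamma$ be the Green function of $\T^2_\La$. By scaling,
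$|\na^k\Gamma(x)|\lesssim|x|^{-k}$ for $k\ge1$, where $|x|$ is the distance to the
origin on the torus. With a smooth cutoff $\chi$ to $|x|\le1$,
\[
 \na^2\Delta^{-1}h=(\chi\na\Gamma)*\na h+\na((1-\chi)\na\Gamma)*h .
\]
Both kernels $\mathcal K$ satisfy $\int|x|^k|\na^k\mathcal K|\dd x\lesssim L$ for
every $k\ge0$. Since the flow of $U$ preserves area,
\[
 D^k(\mathcal K*h)(x)=\int\big(\p_t+U(x)\cdot\na_x+U(y)\cdot\na_y\big)^k
 \big[\mathcal K(x-y)h(y)\big]\dd y .
\]
Each derivative of $\mathcal K$ is accompanied by a factor
$(D^iU)(x)-(D^iU)(y)$ with $i<k\le n$. This factor is $\lesssim|x-y|$, because
$\na D^iU$ is a polynomial in $A,DA,\dots,D^iA$. Since convolution commutes with
$\na$, (c) follows.

For $i=j,j+1$, the unforced equations give
\begin{align*}
 D\na V_i&=(U-V_i)\cdot\na\na V_i-(\na V_i)^2
 +\na^2\Delta^{-1}\operatorname{tr}(\na V_i)^2+\Delta\na V_i,\\
 D\delta&=\vartheta\,\delta\cdot\na\delta-\delta\cdot\na V_{j+1}
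 +\na\Delta^{-1}\dv\big(\delta\cdot\na(V_j+V_{j+1})\big)+\Delta\delta .
\end{align*}
By (a) and (c), the right-hand sides lie in $\cO_n(\ep+L\ep^2)$. This class is
$\cO_n(\ep)$ by \eqref{small}. Now (b) gives \eqref{ind} with $n+1$ in place of
$n$.

Thus $A$ satisfies the bounds in \eqref{slow}. Finally, for some pressure $q$,
\[
 DU+\na q=\Delta U+\vartheta'\delta-\vartheta(1-\vartheta)\,\delta\cdot\na\delta
 =:E .
\]
Taking the curl gives $D\varpi=\dv b$ with $b=(E_2,-E_1)$. By \eqref{ind},
$b\in\cO_n(\ep)$ for every $n$. Hence $U$ is slow.
\end{proof}

\section{The proof of theorem \ref{thmI}}\label{sec6}
Let $L^2_m$ be the space of functions in $L^2(\R^2)$ that are invariant under
rotation by $2\pi/m$, where $m\ge2$. For $\omega\in L^2_m$, let
$\mathrm{BS}[\omega]$ be the unique divergence-free field with the same rotational
symmetry, with gradient in $L^2$ and with curl $\omega$. We use the following
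result of Albritton, Bru\'e and Colombo \cite[section 2]{ABC}, which builds on the
work of Vishik \cite{Vi}.

\begin{quote}\itshape
There are $m\ge2$ and a smooth compactly supported circular flow
$U_*=g(|x|)x^\perp$, with vorticity $\omega_*$, such that the operator
$\omega\mapsto-U_*\cdot\na\omega-\mathrm{BS}[\omega]\cdot\na\omega_*$ on $L^2_m$
has an eigenvalue with positive real part.
\end{quote}

We perturb this eigenvalue twice, using a standard lemma.

\begin{lem}\label{lemper}
Let $Q_n(\lambda)$ and $Q(\lambda)$ be holomorphic families of compact operators
on $\{\Rea\lambda>0\}$. Assume that $Q_n\to Q$ in norm, locally uniformly, that
$\|Q(\lambda)\|\to0$ as $\lambda\to+\infty$, and that $Q(\lambda_*)$ has a nonzero
fixed vector. Then, for large $n$, $Q_n(\lambda)$ has a nonzero fixed vector for
some $\lambda$ with $\Rea\lambda\ge\frac12\Rea\lambda_*$.
\end{lem}
\begin{proof}
By the analytic Fredholm theorem, $I-Q$ is invertible on a small circle around
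$\lambda_*$. So $(I-Q_n)^{-1}$ is uniformly bounded on this circle for large $n$.
Suppose that it exists in the whole disc for infinitely many $n$. By the maximum
principle it is then uniformly bounded at $\lambda_*$. This would make
$I-Q(\lambda_*)$ invertible, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmI}]
\textit{Step 1: a viscous planar instability.}
The operator $\mathcal K\omega=\mathrm{BS}[\omega]\cdot\na\omega_*$ is compact on
$L^2_m$. Indeed, by symmetry $\mathrm{BS}[\omega]$ has mean zero on discs centered
at the origin, so the Poincar\'e and Rellich theorems apply. The resolvents
$(\lambda-\nu\Delta+U_*\cdot\na)^{-1}$ have norm at most $1/\Rea\lambda$. As
$\nu\to0$ they converge strongly, locally uniformly in $\lambda$, because test
functions form a core for $U_*\cdot\na$. Lemma \ref{lemper} therefore applies to
$-(\lambda-\nu\Delta+U_*\cdot\na)^{-1}\mathcal K$.

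Fix a small $\nu>0$ and put $V_0=U_*/\nu$. We obtain $\lambda_0$ with
$\Rea\lambda_0>0$ and $0\ne\omega\in L^2_m$ such that $W=\mathrm{BS}[\omega]$
satisfies
\[
 (\lambda_0-\Delta)\omega=-\curl\dv(V_0\otimes W+W\otimes V_0).
\]
It follows that
\begin{equation}\label{BS}
 W=-(\lambda_0-\Delta)^{-1}\PP\dv(V_0\otimes W+W\otimes V_0),
\end{equation}
since both sides are symmetric and divergence free, have gradient in $L^2$, and
have the same curl. Let $\mathbb D$ be a disc containing the support of $V_0$. By
\eqref{BS}, $W$ does not vanish identically on $\mathbb D$.

\textit{Step 2: concentration in the rotating box.}
Define $R$ by $R^2\|\Delta V_0\|_{L^2}=G$. For large $G$, the field
$V(x_h)=RV_0(Rx_h)$ is supported in a small disc and defines a mean-zero field on
$\T^2$. It is circular, so $V\cdot\na V$ is a gradient. Hence it is a steady
solution of \eqref{2D} with $f=-\Delta V$, and $\|f\|_{L^2}=G$.

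Let $l$ be the smallest positive vertical wavenumber of $\T^3$. We rescale space
by $R$ and time by $R^2$, and consider modes proportional to
$e^{\lambda t+ilx_3/R}$. For $\xi$ in the dual lattice of $R\T^2$, set
$k=(\xi,l/R)$. On vectors orthogonal to $k$, the projected Coriolis term acts by
the skew matrix
\[
 \frac{\Omega}{R^2}\,\frac{k_3}{|k|^2}\,k\times{}=\frac{\kappa}{|k|^2}\,k\times{},
 \qquad \kappa=\frac{\Omega l}{R^3}.
\]
Let $\PP_k$ be the projection onto $k^\perp$. For $3\times3$ matrices $T$ define
\[
 \mathsf m_{R,\kappa}(\xi)\,T
 =-\big(\lambda+|k|^2+\kappa|k|^{-2}k\times{}\big)^{-1}\PP_k(iTk).
\]
For $W\in L^2(\mathbb D;\mathbb C^3)$, apply this Fourier multiplier on $R\T^2$ to
$V_0\otimes W+W\otimes V_0$. Let $Q_{R,\kappa}(\lambda)W$ be the restriction of the
result to $\mathbb D$. A nonzero fixed vector of $Q_{R,\kappa}(\lambda)$ gives,
before restriction, an eigenfunction of the rescaled system \eqref{lin} with
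eigenvalue $\lambda$.

Define $Q(\lambda)$ in the same way on $\R^2$, with $k=(\xi,0)$ and $\kappa=0$. By
\eqref{BS}, the restriction of $(W,0)$ to $\mathbb D$ is a nonzero fixed vector of
$Q(\lambda_0)$. All the symbols have norm
\[
 \lesssim\frac{|k|}{\Rea\lambda+|k|^2}.
\]
Hence $\|Q(\lambda)\|\to0$ as $\lambda\to+\infty$, and the frequencies $|\xi|>K$
contribute $O(1/K)$ to the operator norms. The frequencies $|\xi|\le K$ give
integral operators on $\mathbb D$ with bounded kernels. So all the operators are
compact.

Let $R\to\infty$ and $\kappa\to0$. The symbols are uniformly bounded and converge
uniformly on compact subsets of $\{\xi\ne0\}$. The kernels just mentioned are
Riemann sums, so they converge uniformly on $\mathbb D\times\mathbb D$. Therefore
$Q_{R,\kappa}\to Q$ in norm, locally uniformly in $\lambda$.

By lemma \ref{lemper} there are $R_0,\kappa_0>0$ such that, for $R\ge R_0$ and
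$|\kappa|\le\kappa_0$, the rescaled system has an eigenvalue with real part at
least $\frac12\Rea\lambda_0$. In the original variables, the growth rate is at
least $\frac12R^2\Rea\lambda_0$ whenever $|\Omega|\le\kappa_0R^3/l$. Since
$R^2\asymp G$, the theorem follows.
\end{proof}

\end{document}
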